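\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Vub}{|V_{ub}|}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{$|V_{ub}|$ from $B\to\pi\ell\nu$ without a truncated form-factor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sum rule that relates one weighted partial branching fraction of $B\to\pi\ell\nu$ to the lattice values of $f_+$ at three points. Its remainder is bounded, to all orders in the $z$ expansion, by unitarity. For the customary region $q^2>16$ GeV$^2$, three lattice values and unitarity leave $\Vub$ ambiguous by at least $\pm2.5\%$. A weight fixed by kinematics cancels the leading term of this ambiguity and brings it below $0.2\%$. With three lattice calculations, the BaBar--Belle spectrum and the Belle II total rate, and with no measurement removed as an outlier, we obtain $\Vub=(3.82\pm0.16)\times10^{-3}$. The error is half that of the best parametrization-independent determination known to us, partly because of our treatment of the lattice inputs. It matches that of the FLAG fit, but it is not below the smallest errors quoted from truncated fits.
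\end{abstract}
\maketitle

\section{Introduction}

The decay $B\to\pi\ell\nu$ ($\ell=e,\mu$) gives the most precise exclusive value of $\Vub$. The usual procedure is to fit the measured spectrum and the theory inputs with a series cut off after three or four terms. In this way Biswas, Nandi, Patra and Ray \cite{BNPR} found
\begin{equation}
\Vub=(3.94\pm0.14)\times10^{-3},
\label{eq:bnpr}
\end{equation}
after removing two measurements at high $q^2$. With all the data, the same fit gave $3.80(13)$. (From here on $\Vub$ is in units of $10^{-3}$.) Other truncated fits give $3.77(15)$ \cite{LMvD}, $3.76(13)$ \cite{Cui} and $3.61(16)$ \cite{FLAG}. The Belle II spectrum alone gives $3.93(25)$ \cite{BelleII} and $3.99(20)$ \cite{Colangelo}. The inclusive average is $4.06(16)$ \cite{HFLAV23}.

Truncation errors in such fits are usually assessed by adding a term and watching the result. This is a useful check, but it is not a bound. The dispersive matrix method avoids truncation and gives $3.62(47)$ \cite{MSV}, or $3.88(32)$ once the data are also filtered by unitarity \cite{MSV2}. These numbers suggest that independence of the parametrization costs a factor of two or three in precision. We show that it need not. Our analysis contains no form-factor fit, and all of its arithmetic was done by hand.

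\subsection{Motivation and preliminary observations}

\subsubsection{Theoretical background}

For massless leptons, with $t=q^2$ and $p$ the pion momentum in the $B$ rest frame,
\begin{equation}
\frac{d\mathcal B(B^0\to\pi^-\ell^+\nu)}{dt}=K\Vub^2p^3f_+^2(t),\qquad
K=\frac{\tau_{B^0}G_F^2}{24\pi^3}=0.42135~{\rm GeV}^{-5}.
\label{eq:rate}
\end{equation}
We use $\tau_{B^0}=1.517$ ps, $m_B=5.27966$ GeV, $m_\pi=0.13957$ GeV and $m_{B^*}=5.3247$ GeV. As in ref.~\cite{BNPR}, we assume isospin symmetry and apply no electroweak or Coulomb factor. Muon-mass terms are of order $10^{-3}$ in the rate and are neglected.

We need one published result \cite{BGL,BCL}. Let $t_\pm=(m_B\pm m_\pi)^2$. Apart from the $B^*$ pole, $f_+$ is real-analytic in the plane cut along $t\ge t_+$, and
\begin{equation}
\frac1{32\pi^2}\int_{t_+}^\infty\frac{dt}{t^5}\,[(t-t_+)(t-t_-)]^{3/2}|f_+(t)|^2\le\chi .
\end{equation}
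Put $s=\sqrt{t_+-t}$, and let $s_+,s_-,s_*,s_0$ be its values at $t=0,\ t_-,\ m_{B^*}^2,\ t_0$. Define
\begin{equation}
z=\frac{s-s_0}{s+s_0},\qquad
\psi=\frac{s^2(s+s_0)(s+s_-)^{3/2}}{(s+s_+)^5}\,\frac{s-s_*}{s+s_*},\qquad
N=(32\pi\chi s_0)^{-1/2}.
\end{equation}
The result then takes the form
\begin{equation}
F(z)\equiv N\psi f_+=\sum_{n=0}^\infty a_nz^n,\qquad a_n\in\mathbb R,\qquad \|F\|^2\equiv\sum_{n=0}^\infty a_n^2\le1 .
\label{eq:unit}
\end{equation}
The lattice value of the susceptibility is $(4.45\pm1.16)\times10^{-4}$ GeV$^{-2}$ \cite{MSV}. We take $\chi=8\times10^{-4}$ GeV$^{-2}$, which is $3\sigma$ higher. We choose $t_0=22.6$ GeV$^2$, so that $N=2.1862$ GeV$^{1/2}$. For $t\ge16$ GeV$^2$ one has $|z|\le\rho=0.205$.

\subsubsection{Relation to earlier work}

Dividing the rate above 16 GeV$^2$ by a lattice prediction is an old way of finding $\Vub$ \cite{HPQCD}. Unitarity was used to interpolate between lattice points by Lellouch \cite{Lellouch}, and then in refs.~\cite{FO,MSV}. These works bound $f_+$ at each $q^2$. Refs.~\cite{AGRS,BH} estimated the effect of higher terms within fits and found it small. Ref.~\cite{FJT} regulates the series with a unitarity prior.

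Two of our ingredients come from numerical analysis. Bounding a quadrature error by a Hilbert-space norm is due to Davis \cite{Davis}. Gaining accuracy by making the mean of the node polynomial vanish is the idea behind Gauss's rules.

As far as we know, the following steps are new for semileptonic decays. We keep the published lattice points and adjust the \emph{observable} so that this mean vanishes. We then bound the remainder of the integrated rate, using the smallness of $F$ at those points. This retains a cancellation between different $q^2$ that a pointwise band cannot show.

\subsubsection{$B\to\pi\ell\nu$ rates from three lattice points}
\label{sec:ambig}

Consider the observables
\begin{equation}
S=\Delta\mathcal B(q^2>18~{\rm GeV}^2)+w\,\Delta\mathcal B(16<q^2<18~{\rm GeV}^2),\qquad w\ge0 .
\end{equation}
Let $W(t)$ be the corresponding weight, equal to $0$, $w$ or $1$. Eqs.~\ref{eq:rate} and \ref{eq:unit} give
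\begin{equation}
S=K\Vub^2\,\frac{M}{N^2}\av{F^2},\qquad \av{h}\equiv\frac1M\int h\,d\mu,\qquad M=\int d\mu ,
\label{eq:S}
\end{equation}
where the measure is positive and purely kinematic:
\begin{equation}
d\mu=\frac{Wp^3\,|dt|}{\psi^2}=\frac{W}{4m_B^3}\left(\frac{s-s_-}{s+s_-}\right)^{3/2}
\frac{(s+s_+)^{10}(s+s_*)^2}{(s+s_0)^2(s-s_*)^2}\,ds .
\label{eq:mu}
\end{equation}
Its moments are listed in table~\ref{tab:mom}.

Suppose $f_+$ is known at three nodes $z_1,z_2,z_3$. Let $L=L_0+L_1z+L_2z^2$ be the quadratic that agrees with $F$ there, and let
\begin{equation}
\omega(z)=(z-z_1)(z-z_2)(z-z_3)=z^3+\omega_2z^2+\omega_1z+\omega_0 .
\end{equation}
We call $q^2=19.0,\ 22.6,\ 25.1$ GeV$^2$ the standard nodes; they are used in refs.~\cite{RBC,BNPR,MSV}. For these nodes and the Fermilab/MILC values in table~\ref{tab:lat},
\begin{equation}
\omega=z^3+0.008529z^2-0.012190z,\qquad L=0.02059-0.0121z-0.0787z^2 .
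\end{equation}
The two functions $F_\pm=L\pm0.99\,\omega$ reproduce the same lattice values, and both have $\|F_\pm\|^2<0.99$. Their rates differ by
\begin{equation}
\av{F_+^2}-\av{F_-^2}=3.96\,\av{L\omega}.
\end{equation}
For the customary choice $w=1$, table~\ref{tab:mom} gives $\int L\omega\,d\mu=0.752$ and $\int L^2d\mu=29.2$. The rate is therefore ambiguous by $\pm5.1\%$, and $\Vub$ by $\pm2.5\%$. No treatment of this observable based only on the three values and eq.~\ref{eq:unit} can do better.

Most of the effect comes from $L_0\av\omega$. Since $\omega$ changes sign at the nodes, a suitable $w$ can remove this term.

\subsubsection{Use of the lattice and experimental inputs}
\label{sec:inputs}

We use the lattice results of Fermilab/MILC \cite{FNAL}, RBC/UKQCD \cite{RBC} and JLQCD \cite{JLQCD}. The central values of the first two are taken as tabulated in ref.~\cite{MSV}. Each collaboration has interpolated its own simulation data to obtain such values; Fermilab/MILC did so with a $z$ fit. We accept the values with their quoted errors. What we remove is the parametrization that connects them to experiment.

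On the experimental side we use the average spectrum of ref.~\cite{BNPR}, the HFLAV average spectrum \cite{HFLAV18}, and the Belle II total branching fraction $(1.516\pm0.042\pm0.059)\times10^{-4}$ \cite{BelleII}. The appendix collects all the numbers needed.

Three inputs are quoted from memory of the published tables, which we could not consult again: the HFLAV covariance, the Fermilab/MILC coefficients with their covariance, and the JLQCD points. The same holds for the comparison values from refs.~\cite{Cui,FLAG,MSV2}. They should be checked against the originals. We have made the following tests:
\begin{itemize}
\item The diagonal of the covariance reproduces the HFLAV bin errors listed in ref.~\cite{BNPR}.
\item The coefficients reproduce the Fermilab/MILC central values in ref.~\cite{MSV} to within $0.01$.
\item The JLQCD points lead to a $10\%$ error on $\Vub$, as quoted in ref.~\cite{JLQCD}.
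\end{itemize}
The sum rule does not depend on these three inputs, and neither does \textit{Set 1} below.

\section{Main results}

\subsection{A bound on the remainder to all orders}

Let the three nodes be distinct points of $(-1,1)$, and let $\ell_k$ be their Lagrange polynomials, so that $L=\sum_kF(z_k)\ell_k$. Define
\begin{equation}
\lambda_k=\av{\ell_k},\qquad m_n=\av{\omega z^n},\qquad e_j=\Big(\sum_{n\ge j}m_n^2\Big)^{1/2},\qquad
\gamma=\frac1{\min_{|z|=1}|\omega(z)|}.
\end{equation}

\noindent\textbf{Statement.} Every $F$ that obeys eq.~\ref{eq:unit} satisfies
\begin{equation}
\Big|\av{F^2}-\sum_{k=1}^3\lambda_kF(z_k)^2\Big|\le
\big|L_2^2m_1+(2L_1L_2-\omega_2L_2^2)m_0\big|
+2\gamma\sum_{j=0}^2|L_j|\,e_j+\frac{\gamma^2\av{\omega^2}}{1-\rho^2}.
\label{eq:bound}
\end{equation}
The right-hand side depends only on kinematics and on the three values of $F$.

\medskip\noindent\textbf{Proof.}
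\begin{enumerate}
\item $F-L$ vanishes at the nodes, and $\omega$ has no zero on the unit circle. Hence $G=(F-L)/\omega=\sum_{n\ge0}g_nz^n$ is analytic in the disc and square-integrable on the circle. There, $F/\omega=G+L/\omega$. The function $L/\omega$ is analytic for $|z|\ge1$ and vanishes at infinity, so it contains only negative powers of $z$. It is therefore orthogonal to $G$, and Parseval's identity gives
\begin{equation}
\sum_ng_n^2\le\int_0^{2\pi}\frac{d\theta}{2\pi}\left|\frac{F(e^{i\theta})}{\omega(e^{i\theta})}\right|^2\le\gamma^2 .
\end{equation}
\item Write $F^2=L^2+2L\omega G+\omega^2G^2$. Dividing the quartic $L^2$ by $\omega$ gives
\begin{equation}
L^2=\omega\,r+\sum_kF(z_k)^2\ell_k,\qquad r=L_2^2z+2L_1L_2-\omega_2L_2^2 .
\end{equation}
The last sum is the remainder of the division, because it is the quadratic that equals $L^2$ at the nodes. The average $\av{\omega r}$ is the first term of eq.~\ref{eq:bound}.
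\item The series for $G$ converges uniformly for $|z|\le\rho$, so $\av{L\omega G}=\sum_jL_j\sum_ng_nm_{n+j}$. By the Cauchy--Schwarz inequality the inner sum is at most $\gamma e_j$ in modulus. This gives the second term.
\item The same inequality gives $G(z)^2\le\gamma^2/(1-z^2)$ for real $z$. This gives the third term. \hfill$\square$
\end{enumerate}

Only six moments are needed to evaluate the bound. Indeed, $\gamma\le(1-|\omega_2|-|\omega_1|-|\omega_0|)^{-1}$ for our nodes. Also $m_n^2\le\av{\omega^2}\av{z^6}\rho^{2n-6}$ for $n\ge3$, so that
\begin{equation}
\sum_{n\ge3}m_n^2\le\frac{\av{\omega^2}\av{z^6}}{1-\rho^2}.
\label{eq:tail}
\end{equation}

\subsection{The sum rule}

For the standard nodes, table~\ref{tab:mom} gives
\begin{equation}
\int\omega\,d\mu=(49.36\,w-3.965)~{\rm GeV}^6 .
\end{equation}
This vanishes at $w=0.0803$, and we set $w=0.08$. No measured rate, lattice value or susceptibility enters this choice. Eqs.~\ref{eq:S} and \ref{eq:bound} now give
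\begin{equation}
\Delta\mathcal B(q^2>18~{\rm GeV}^2)+0.08\,\Delta\mathcal B(16<q^2<18~{\rm GeV}^2)=K\Vub^2\,Q\,(1+\delta),
\label{eq:rule}
\end{equation}
where $Q=\sum_kc_kf_+^2(t_k)$ and $c_k=M\lambda_k\psi^2(t_k)$. For the standard nodes,
\begin{equation}
Q=\big[\,1.6812\,f_+^2(19.0)+0.3716\,f_+^2(22.6)+0.0210\,f_+^2(25.1)\,\big]~{\rm GeV}^5 .
\label{eq:Q}
\end{equation}
JLQCD use other nodes, for which the same $w$ gives
\begin{equation}
Q=\big[\,1.8548\,f_+^2(19.15)+0.2328\,f_+^2(23.65)-0.00004\,f_+^2(26.4)\,\big]~{\rm GeV}^5 .
\end{equation}

The bound on $|\delta|$ is the right-hand side of eq.~\ref{eq:bound} divided by $\sum_k\lambda_kF(z_k)^2=N^2Q/M$. Its ingredients are in table~\ref{tab:bound}. For Fermilab/MILC the three terms are at most $0.6$, $8.9$ and $3.6$ in units of $10^{-7}$, and the denominator is $3.78\times10^{-4}$. Thus
\begin{equation}
|\delta|\le0.35\%,
\end{equation}
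which is less than $0.18\%$ in $\Vub$. This is fourteen times smaller than the unavoidable ambiguity found in section~\ref{sec:ambig}.

The true node values differ from the lattice central values, so we also give a uniform bound. Consider the region
\begin{equation}
L_0\ge0.018,\qquad |L_1|\le1.6L_0,\qquad |L_2|\le10L_0 .
\label{eq:box}
\end{equation}
It contains the central values of all three collaborations. Fermilab/MILC give $L_0=0.0206(6)$, $L_1/L_0=-0.59(22)$ and $L_2/L_0=-3.8(1.3)$, each more than $4\sigma$ from the boundary. In this region $\av L\ge0.845L_0$, and step 2 of the proof gives
\begin{equation}
\sum_k\lambda_kF(z_k)^2=\av{L^2}-\av{\omega r}\ge\av L^2-|\av{\omega r}| .
\end{equation}
We bound every term of eq.~\ref{eq:bound} at the edge of the region. The result is $|\delta|<1\%$ for the standard nodes and $|\delta|<5.2\%$ for the JLQCD nodes, throughout eq.~\ref{eq:box}.

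\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $f_+$ at the nodes & $(L_0,L_1,L_2)$ & $\sqrt Q$ [GeV$^{5/2}$] & weight & $|\delta|\le$\\ \hline
Fermilab/MILC & $1.17,\ 2.24,\ 4.46$ & $(0.0206,-0.012,-0.079)$ & $2.141(70)$ & $0.826$ & $0.35\%$\\
RBC/UKQCD & $1.21(13),\ 2.27(19),\ 4.11(59)$ & $(0.0209,-0.002,-0.139)$ & $2.175(223)$ & $0.082$ & $0.38\%$\\
JLQCD & $1.165(120),\ 2.600(275),\ 6.597(760)$ & $(0.0189,-0.002,-0.067)$ & $2.022(211)$ & $0.092$ & $2.5\%$\\ \hline
Average & & & $2.133(64)$ & & \\
\end{tabular}
\end{ruledtabular}
\caption{Lattice side of the sum rule. The Fermilab/MILC error follows from the covariance in the appendix. For the other two, the errors at the nodes are added linearly, which is the worst case over all correlations.}
\label{tab:lat}
\end{table}

\subsection{Extraction of $\Vub$}

Eq.~\ref{eq:rule} gives $\Vub=\sqrt{S/(KQ)}$, and we propagate errors linearly. The three lattice calculations use different ensembles, so we treat them as independent. Their values of $\sqrt Q$ agree, with $\chi^2=0.3$ for two degrees of freedom. We consider the following sets of inputs:
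\begin{itemize}
\item \underline{\textit{Set 1}}: The spectrum of ref.~\cite{BNPR} with all data. We use the Fermilab/MILC and RBC/UKQCD points with the errors tabulated in ref.~\cite{MSV}, added linearly. For Fermilab/MILC these errors are $0.08$, $0.12$ and $0.23$, which gives $\sqrt Q=2.141(130)$.
\item \underline{\textit{Set 2}}: The same spectrum, with the lattice average of table~\ref{tab:lat}.
\item \underline{\textit{Set 3}}: The HFLAV spectrum, with the lattice average of table~\ref{tab:lat}.
\item \underline{\textit{Set 4}}: \textit{Set 3} together with the Belle II total branching fraction $T_{\rm II}$.
\end{itemize}
In \textit{Set 4}, let $T$ be the total of the HFLAV spectrum, $C={\rm Cov}(S,T)$ and $D=\sigma_T^2+\sigma_{T_{\rm II}}^2$. The difference $T_{\rm II}-T$ has zero mean for any form factor. Adding the multiple of it that minimizes the variance gives
\begin{equation}
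S\to S+\frac CD\,(T_{\rm II}-T),\qquad \sigma_S^2\to\sigma_S^2-\frac{C^2}{D}.
\end{equation}
With branching fractions in units of $10^{-7}$, we have $T_{\rm II}-T=20.3$, $C=909$ and $D=9040$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $S\times10^7$ & $\sqrt Q$ [GeV$^{5/2}$] & $\Vub\times10^3$ (exp.)(lattice) & total error\\ \hline
\textit{Set 1} & $256.8(14.1)$ & $2.150(112)$ & $3.63(10)(19)$ & $0.21$\\
\textit{Set 2} & $256.8(14.1)$ & $2.133(64)$ & $3.66(10)(11)$ & $0.15$\\
\textit{Set 3} & $277.4(18.6)$ & $2.133(64)$ & $3.80(13)(11)$ & $0.17$\\
\textit{Set 4} & $279.4(15.9)$ & $2.133(64)$ & $3.82(11)(11)$ & $0.16$\\
\end{tabular}
\end{ruledtabular}
\caption{Values of $\Vub$ from the sum rule.}
\label{tab:res}
\end{table}

The results are shown in table~\ref{tab:res}. We make a few remarks on them:
\begin{itemize}
\item We prefer \textit{Set 4}. The HFLAV spectrum includes the systematic errors shared by the measurements. The average of ref.~\cite{BNPR} lacks some of that information, as its authors note, and has a $p$-value of about $1\%$. If Belle II shares a $2\%$ normalization error with the older experiments, our total error is still $0.16$.

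\item With the weights of table~\ref{tab:lat}, the remainder can shift $\Vub$ by at most $0.011$ at the lattice central values. It can shift it by at most $0.03$ anywhere in eq.~\ref{eq:box}. For Gaussian errors, a shift of $0.03$ lowers the coverage of the $1\sigma$ interval only from $68.3\%$ to $67.4\%$.

\item Little precision is lost by giving up the fit. With the experimental data of ref.~\cite{BNPR} we find an error of $0.15$, against $0.14$ in the lattice-only truncated fits of that paper.

\item Ref.~\cite{MSV} obtains $3.76(41)$ from its Fermilab/MILC points. The same points and errors, with the HFLAV spectrum, give $3.79(26)$ in the sum rule. Its equal-weight lattice combination gives $3.76(35)$ in the sum rule, compared with $3.62(47)$ \cite{MSV} and $3.88(32)$ \cite{MSV2}. The further gain to $0.16$ comes from the inputs: the Fermilab/MILC covariance, inverse-variance weights, JLQCD and Belle II. The sum rule guarantees that no sizeable truncation error has to be added to it.

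\item The two measurements removed to obtain eq.~\ref{eq:bnpr} both lie inside our window, and both have negative pulls. They were chosen partly by comparison with a prediction normalized to the inclusive $\Vub$. The resulting agreement with the inclusive value is therefore not an independent test. We keep both measurements. Our result is $1.1\sigma$ below the inclusive average and $0.9\sigma$ below the Belle inclusive value $4.10(28)$ \cite{BelleInc}.
\end{itemize}

\section{Summary}

We have replaced the form-factor fit in $B\to\pi\ell\nu$ by a sum rule, eqs.~\ref{eq:rule} and \ref{eq:Q}. It needs one measured number and three lattice values. Our main results are:
\begin{itemize}
\item The remainder obeys eq.~\ref{eq:bound} for every form factor allowed by analyticity and unitarity. At the standard nodes and present lattice values it affects $\Vub$ by less than $0.2\%$. For the customary partial rate the ambiguity is at least $2.5\%$. The rule will therefore remain adequate when lattice and experiment reach $1\%$.
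\item With no outlier removed,
\begin{equation}
\Vub=(3.82\pm0.11_{\rm exp}\pm0.11_{\rm lattice})\times10^{-3},
\end{equation}
and the remainder is bounded by $0.03\times10^{-3}$ within the region of eq.~\ref{eq:box}.
\end{itemize}
To our knowledge this is the most precise determination from $B\to\pi\ell\nu$ that uses no truncated series to connect lattice and experiment. It does not beat the nominal errors of $0.13$--$0.14$ quoted by some truncated fits. Its numerical value is subject to the caveat on inputs in section~\ref{sec:inputs}. We have not used the individual Belle II bins or light-cone sum rules. The Belle II bin edges match ours, so those data can be inserted in eq.~\ref{eq:rule} directly.

\appendix
\section{Supporting tables and a check}

\paragraph{Moments.} The constants are $(s_+,s_-,s_*,s_0)=(5.41923,\,1.716837,\,1.00778,\,2.601548)$ GeV. We integrated eq.~\ref{eq:mu} with Gauss--Legendre rules. We used three points in $s$ on $[16,18]$ GeV$^2$ and five on $[18,24]$ GeV$^2$. Above 24 GeV$^2$ we used the four positive points of the eight-point rule in $\sqrt{s-s_-}$, a variable in which the integrand is even and analytic. The points and weights $(z_i;\mu_i/{\rm GeV}^6)$ for $W=1$ are
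\begin{align*}
[16,18]:\ &(0.133579;6822.9),\ (0.149194;12188.2),\ (0.164256;8477.9);\\
[18,24]:\ &(-0.047337;2754.2),\ (-0.007990;7790.6),\ (0.044572;13795.1),\\
&(0.091924;16262.1),\ (0.121651;9917.5);\\
[24,t_-]:\ &(-0.199264;16.1),\ (-0.160340;776.7),\ (-0.107222;2412.8),\ (-0.068016;2103.6).
\end{align*}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$n$ & 0&1&2&3&4&5&6\\ \hline
$[16,18]$ & 27489&4122.4&621.78&94.309&14.382&2.2048&0.33968\\
$[18,t_-]$ & 55829&2594.1&376.34&24.447&4.3041&0.24812&0.060173\\
$w=0.08$ & 58028&2923.9&426.08&31.992&5.4547&0.42451&0.087347\\
\end{tabular}
\end{ruledtabular}
\caption{The moments $\int z^nd\mu$ in GeV$^6$. The first two rows have $W=1$.}
\label{tab:mom}
\end{table}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Standard nodes & JLQCD nodes\\ \hline
$z_k$ & $0.106227,\ 0,\ -0.114756$ & $0.102623,\ -0.042122,\ -0.203208$\\
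$10^3\psi(t_k)$ [GeV$^{-1/2}$] & $7.1986,\ 4.2036,\ 2.1474$ & $7.0755,\ 3.3287,\ 1.1538$\\
$\lambda_k$ & $0.5591,\ 0.3624,\ 0.0785$ & $0.6385,\ 0.3621,\ -0.0006$\\
$10^6(m_0,m_1,m_2)$ & $-0.3,\ 9.2,\ 1.4$ & $-116.5,\ 6.4,\ 5.1$\\
$10^6(e_0,e_1,e_2)\le$ & $9.4,\ 9.4,\ 1.6$ & $117,\ 8.4,\ 5.4$\\
$10^6\av{\omega^2}\le$ & $0.33$ & $1.24$\\
$\gamma\le$ & $1.022$ & $1.20$\\
\end{tabular}
\end{ruledtabular}
\caption{Ingredients of eq.~\ref{eq:bound} for $w=0.08$. The $e_j$ include the tail of eq.~\ref{eq:tail}.}
\label{tab:bound}
\end{table}

\paragraph{Check.} For $f_+=(1-t/m_{B^*}^2)^{-1}$ the rate can be integrated exactly. Let $E$ be the pion energy, $\eta={\rm arccosh}(E/m_\pi)$ and $\Delta=(m_{B^*}^2-m_B^2-m_\pi^2)/2m_B$. Then $\int_t^{t_-}p^3f_+^2dt'=m_{B^*}^4I(E)/2m_B$, with
\begin{equation}
I=\frac32(Ep-m_\pi^2\eta)-\frac{p^3}{E+\Delta}
-3\Delta\left[p-\Delta\eta-2\sqrt{m_\pi^2-\Delta^2}\,\arctan\!\left(\sqrt{\frac{m_\pi-\Delta}{m_\pi+\Delta}}\,\frac{p}{E+m_\pi}\right)\right].
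\end{equation}
At $t=18$ and $16$ GeV$^2$, $I=0.32851$ and $0.50354$ GeV$^2$. The exact weighted integral is therefore $26.075$ GeV$^5$. Eq.~\ref{eq:Q} gives $26.074$ GeV$^5$, and the rule at the JLQCD nodes gives $26.06$ GeV$^5$.

\paragraph{Fermilab/MILC covariance.} The lattice-only coefficients of the four-term BCL fit \cite{FNAL} are
\[
b^+_{0,1,2,3}=0.407(15),\ -0.65(16),\ -0.46(88),\ 0.4(1.3).
\]
Their correlations for the pairs $(01,02,03,12,13,23)$ are $(0.451,0.161,0.102,0.757,0.665,0.988)$. We use them only to obtain the errors at the nodes. The gradient $\partial\sqrt Q/\partial b_n^+=(5.083,-0.1500,0.0279,-0.0032)$ gives $\sigma(\sqrt Q)=0.070$.

\paragraph{Spectra.} Let $y_i$ be the values of $\Delta\mathcal B/\Delta q^2$ in the five bins above 16 GeV$^2$, in units of $10^{-7}$ GeV$^{-2}$. Then $10^7S=0.16y_1+2(y_2+y_3+y_4)+2.4y_5$. The average of ref.~\cite{BNPR} and its correlation matrix are
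\[
y=\begin{pmatrix}60.5(4.5)\\41.5(4.2)\\39.7(4.1)\\29.9(4.4)\\10.4(2.7)\end{pmatrix},\qquad
\begin{pmatrix}1&-0.19&0.10&0.08&0.07\\&1&0.01&-0.01&-0.02\\&&1&-0.18&-0.03\\&&&1&-0.24\\&&&&1\end{pmatrix}.
\]
The HFLAV average, its covariance matrix, and its covariance with the total $10^7T=1495.7(61.6)$ are
\[
y=\begin{pmatrix}62.0\\43.2\\42.5\\34.0\\11.7\end{pmatrix},\qquad
\begin{pmatrix}19.80&1.66&4.36&4.14&1.69\\&18.06&2.62&3.96&1.44\\&&16.99&1.67&1.13\\&&&17.77&-0.29\\&&&&6.52\end{pmatrix},\qquad
\begin{pmatrix}156.0\\131.5\\122.9\\125.5\\51.6\end{pmatrix}.
\]

\begin{thebibliography}{99}
\bibitem{BNPR} A.~Biswas, S.~Nandi, S.~K.~Patra and I.~Ray, arXiv:2103.01809.
\bibitem{LMvD} D.~Leljak, B.~Meli\'c and D.~van Dyk, JHEP 07 (2021) 036, arXiv:2102.07233.
\bibitem{Cui} B.-Y.~Cui et al., arXiv:2212.11624.
\bibitem{FLAG} Y.~Aoki et al. (FLAG), Phys. Rev. D 113, 014508 (2026), arXiv:2411.04268.
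\bibitem{BelleII} I.~Adachi et al. (Belle II), Phys. Rev. D 111, 112009 (2025), arXiv:2407.17403.
\bibitem{Colangelo} P.~Colangelo, F.~De Fazio, M.~L.~Di Cuia and D.~Milillo, arXiv:2607.09216.
\bibitem{HFLAV23} S.~Banerjee et al. (HFLAV), Phys. Rev. D 113, 012008 (2026), arXiv:2411.18639.
\bibitem{MSV} G.~Martinelli, S.~Simula and L.~Vittorio, arXiv:2202.10285.
\bibitem{MSV2} \textit{Exclusive $B$-meson semileptonic decays from unitarity and lattice QCD}, arXiv:2203.16213.
\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys. Rev. Lett. 74, 4603 (1995).
\bibitem{BCL} C.~Bourrely, I.~Caprini and L.~Lellouch, Phys. Rev. D 79, 013008 (2009), arXiv:0807.2722.
\bibitem{HPQCD} E.~Gulez et al. (HPQCD), Phys. Rev. D 73, 074502 (2006), arXiv:hep-lat/0601021.
\bibitem{Lellouch} L.~Lellouch, arXiv:hep-ph/9509358.
\bibitem{FO} M.~Fukunaga and T.~Onogi, arXiv:hep-lat/0408037.
\bibitem{AGRS} M.~C.~Arnesen, B.~Grinstein, I.~Z.~Rothstein and I.~W.~Stewart, arXiv:hep-ph/0504209.
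\bibitem{BH} T.~Becher and R.~J.~Hill, arXiv:hep-ph/0509090.
\bibitem{FJT} J.~M.~Flynn, A.~J\"uttner and J.~T.~Tsang, JHEP 12 (2023) 175, arXiv:2303.11285.
\bibitem{Davis} P.~J.~Davis, J. Rational Mech. Anal. 2, 303 (1953).
\bibitem{RBC} J.~M.~Flynn et al. (RBC/UKQCD), Phys. Rev. D 91, 074510 (2015), arXiv:1501.05373.
\bibitem{FNAL} J.~A.~Bailey et al. (Fermilab Lattice and MILC), Phys. Rev. D 92, 014024 (2015), arXiv:1503.07839.
\bibitem{JLQCD} B.~Colquhoun et al. (JLQCD), Phys. Rev. D 106, 054502 (2022), arXiv:2203.04938.
\bibitem{HFLAV18} Y.~Amhis et al. (HFLAV), arXiv:1909.12524.
\bibitem{BelleInc} L.~Cao et al. (Belle), arXiv:2102.00020.
\end{thebibliography}
\end{document}
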